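\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\KQ}{\mathcal{KQ}}
\newcommand{\KQh}{\widehat{\mathcal{KQ}}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\Y}{\mathfrak{Y}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\LQ}{\Lambda_{\Q}}
\newcommand{\fib}{\operatorname{fib}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Pic}{\operatorname{Pic}}
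\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\epf}{\hfill$\Box$\medskip}

\begin{document}

\title{\textbf{Hermitian $K$-theory and Iwasawa modules for arbitrary number fields}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the $2$-primary homotopy type of the orthogonal and symplectic $K$-theory spectra of the ring of $S$-integers in any number field, for $S$ finite. The total fiber of the hermitian B\"okstedt square, which Berrick, Karoubi and {\O}stv{\ae}r showed to vanish in the totally real $2$-regular case, is given by a matrix of Adams operations presenting an Iwasawa module. We compute the gluing map and obtain a complete set of arithmetic invariants for these spectra. The invariants are strictly finer than the homotopy groups. For fields with a real place, we also decide when the fiber of the orthogonal forgetful map is periodic.
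\end{abstract}

\section{Introduction and statement of results}

Let $F$ be a number field with $r$ real places and $r_2$ complex places. Let $S$ be a set of $s<\infty$ finite primes containing the dyadic ones, and let $R$ be the ring of $S$-integers. For $\ep=\pm1$, we write ${}_\ep\KQ(R)$ for the hermitian $K$-theory spectrum, orthogonal if $\ep=1$ and symplectic if $\ep=-1$. As in \cite{BKO}, a superscript $c$ denotes the connective cover, $\#$ denotes $2$-completion, and $\Omega$ denotes desuspension.

Let $\Q_\infty$ be the cyclotomic $\Z_2$-extension of $\Q$, and put $F_\infty=F\Q_\infty$. Choose a prime $\mathfrak q\notin S$ that is inert in $F_\infty$, with residue field $\F_q$. The hermitian B\"okstedt square is
\begin{equation}\label{square}
\begin{array}{ccc}
{}_\ep\KQ(R)^c_\# & \longrightarrow & \bigvee^r{}_\ep\KQ(\R)^c_\#\\
\downarrow&&\downarrow\\
{}_\ep\KQ(\F_q)^c_\# & \longrightarrow & \bigvee^r{}_\ep\KQ(\C)^c_\#.
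\end{array}
\end{equation}
To make it commute we fix, inside an algebraic closure $\bar F$, a henselization $R^h$ of $R$ at $\mathfrak q$ and real closures $F_1,\dots,F_r$ at the real places. By rigidity, $R^h$, $F_i$ and $\bar F$ may replace $\F_q$, $\R$ and $\C$.

Berrick and Karoubi proved that (\ref{square}) is homotopy cartesian for $\Z[1/2]$ \cite{BK}. The main theorem of Berrick, Karoubi and {\O}stv{\ae}r \cite{BKO} extends this to the $2$-integers of totally real $2$-regular fields. They also show that for $\ep=1$ no other totally real field has this property. Bachmann and {\O}stv{\ae}r \cite{BO} obtained similar squares for all $2$-regular fields and all cellular motivic spectra. Beyond the $2$-regular case, the hermitian $K$-groups were computed up to extensions in \cite{BKSO} for totally imaginary fields and in \cite{KRO} in general. These computations do not give the homotopy type. In algebraic $K$-theory, Dwyer and Mitchell \cite{DM} described the homotopy type at odd primes by realizing presentations of Iwasawa modules as matrices of Adams operations, and Mitchell \cite{Mi} carried this method to the prime $2$. We use their idea to answer two questions: \textit{what replaces the cartesian square for an arbitrary number ring, and when do two number rings have the same hermitian $K$-theory spectrum?}

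The answers involve the following objects. Write $\sigma_k$ for the class of $k$ in $\Gamma_\Q=\mathrm{Gal}(\Q_\infty/\Q)=\Z_2^\times/\{\pm1\}$. The group $\Gamma=\mathrm{Gal}(F_\infty/F)$ is the subgroup of index $d=[F\cap\Q_\infty:\Q]$, and we put
\[
\Lambda=\Z_2[[\Gamma]]\subset\LQ=\Z_2[[\Gamma_\Q]].
\]
Let $\X$ be the Galois group of the maximal abelian pro-$2$ extension of $F_\infty$ unramified outside $S$ and infinity. Let $I\subset\X$ be the $\Lambda$-submodule generated by the complex conjugations, and put $\Y=\X/I$. If $r=0$ we also need the extension
\[
0\to\Z/2\to\widetilde\X\to\X\to0,\qquad \widetilde\X=\X\times_{\Z/2}\Z/4,
\]
formed along the character $\chi:\X\to\Z/2$ of $F_\infty(\sqrt{-1})/F_\infty$. Here $\Gamma$ acts trivially on $\Z/4$. Let $t_+$ be the $2$-rank of the narrow Picard group of $R$.

Write ${}_\ep\KQh$ for the $K(1)$-localization of ${}_\ep\KQ$ at the prime $2$. Then $\K={}_\ep\KQh(\C)$ is the $2$-complete spectrum $KO$ if $\ep=1$ and $KSp$ if $\ep=-1$. The ring $\LQ$ acts on $\K$, with $\sigma_k$ acting as the Adams operation $\psi^k$, which multiplies $\pi_{4j}$ by $k^{2j}$. A linear map $A:\Lambda^a\to\Lambda^b$ thus gives a transposed map $A^*:\K^b\to\K^a$ between wedges of copies of $\K$. Put $\mathcal J={}_\ep\KQh(\F_q)$, and let $\beta:\mathcal J\to\K$ be the Brauer lift. Finally, let $\B$ be the homotopy pullback of $\mathcal J\to\K^r\leftarrow{}_\ep\KQh(\R)^r$.

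\begin{theorem}\label{thm1}
For all $F$, $S$, $\mathfrak q$ and $\ep$ the following hold.
\begin{enumerate}
\item[(a)] There is a free resolution $0\to\Lambda^a\xrightarrow{A}\Lambda^b\to\Y\to0$. The minimal one has $a=s-1+t_+$ and $b=a+r_2$.
\item[(b)] For any such resolution, put $\M=\fib(A^*:\K^b\to\K^a)$. There is a homotopy fiber sequence
\[
\Omega\M\longrightarrow{}_\ep\KQh(R)\longrightarrow\B.
\]
\item[(c)] The spectrum ${}_\ep\KQ(R)^c_\#$ is the connective cover of ${}_\ep\KQh(R)$.
\end{enumerate}
In particular, for either sign, (\ref{square}) is homotopy cartesian if and only if $F$ is totally real and $2$-regular and $S$ consists of its dyadic prime.
\end{theorem}

The existence of the resolution in (a) is classical Iwasawa theory, cf.~\cite{NSW}; it is also a by-product of our proof. The last assertion contains Theorem 1.1 of \cite{BKO}, together with its converse in the symplectic case. Our next result identifies the gluing map in (b). We write $\eta$ for the Hopf map.

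\begin{theorem}\label{thm2}
Let $A$ be any free resolution of $\Y$ as above.
\begin{enumerate}
\item[(a)] Let $\ep=1$. The module $I$ is free of rank $r$ over $\Lambda/2$. Choose a basis, and present the extension $\X$ of $\Y$ by $I$ as the cokernel of $(e,A):\Lambda^a\to(\Lambda/2)^r\oplus\Lambda^b$. Then
\[
{}_1\KQh(R)\simeq\mathcal J\vee\fib\bigl(\K^r\vee\Omega\K^b\xrightarrow{(\eta e^*,\,A^*)}\Omega\K^a\bigr).
\]
\item[(b)] Let $\ep=-1$ and $r>0$. Then ${}_{-1}\KQh(R)\simeq\B\vee\Omega\M$.
\item[(c)] Let $\ep=-1$ and $r=0$. Present the extension $\widetilde\X$ as the cokernel of $(w,A):\Lambda^a\to\Z/2\oplus\Lambda^b$. Then
\[
{}_{-1}\KQh(R)\simeq\fib\bigl(\mathcal J\vee\Omega\K^b\xrightarrow{(\eta w^*\beta,\,A^*)}\Omega\K^a\bigr).
\]
\end{enumerate}
\end{theorem}

None of the arithmetic in these formulas can be dispensed with. In the three cases of Theorem \ref{thm2}, respectively, define a pair of $\Lambda$-modules by
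\[
\mathfrak P_\ep(R)=(\X\supset I),\qquad(\Y\supset0),\qquad(\widetilde\X\supset\Z/2).
\]

\begin{theorem}\label{thm3}
Fix $\ep$, and let $R'$ be a second ring of the same kind, in a number field $F'$. The following are equivalent.
\begin{enumerate}
\item[(i)] The spectra ${}_\ep\KQ(R)^c_\#$ and ${}_\ep\KQ(R')^c_\#$ are homotopy equivalent.
\item[(ii)] The $2$-completions of the spaces $B{}_\ep O(R)^+$ and $B{}_\ep O(R')^+$ are homotopy equivalent.
\item[(iii)] Their $2$-localizations are equivalent as infinite loop spaces.
\item[(iv)] We have $r=r'$ and $d=d'$, and the pairs $\mathfrak P_\ep(R)$ and $\mathfrak P_\ep(R')$ are isomorphic over $\Lambda$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Fix $\ep$ and let $p$ range over the primes $\equiv3\pmod 4$. The spectra ${}_\ep\KQ(\Z[1/2p])^c_\#$ all have isomorphic homotopy groups, but they represent infinitely many homotopy types. For instance, those of $\Z[1/6]$ and $\Z[1/14]$ are not equivalent.
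\end{corollary}

Let ${}_1\mathcal V(R)$ be the fiber of the forgetful map ${}_1\KQ(R)\to\mathcal K(R)$. Theorem 1.4 of \cite{BKO} shows that ${}_1\mathcal V(R)^c_\#$ has period $8$ in the totally real $2$-regular case, and its authors ask which other fields behave in this way. Let $R_n$ be the ring of $S$-integers in the $n$th layer of $F_\infty$. Let $\lambda$ be the $\Z_2$-rank of $\varprojlim(\Pic(R_n)\otimes\Z_2)$.

\begin{theorem}\label{thm4}
Suppose that $r>0$. There is an integer $j\geq1$ with
\[
{}_1\mathcal V(R)^c_\#\simeq(\Omega^{8j}{}_1\mathcal V(R))^c_\#
\]
if and only if $F_\infty$ has a single prime above $S$ and $\lambda=0$. One may take $j=1$ if $s=1$ and $\Pic(R)$ has odd order.
\end{theorem}

Thus period $8$ occurs for $\Q(\sqrt7)$, which is not $2$-regular. For totally real fields, the vanishing of $\lambda$ is predicted by Greenberg's conjecture \cite{Gr}. None of our proofs assumes that conjecture, Leopoldt's conjecture, or the vanishing of a $\mu$-invariant.

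\begin{remark}
By \cite{CDH}, inverting $2$ in a ring of $S$-integers does not change its $2$-local $\ep$-symmetric Grothendieck--Witt groups in positive degrees. So the equivalence of (ii), (iii) and (iv) extends to all finite $S$, and in particular to rings of integers. One uses the identity component of the Grothendieck--Witt space in (ii) and (iii), and the invariants of $R[1/2]$ in (iv).
\end{remark}

\section{Preliminaries}

The spectrum $L_{K(1)}(KO\wedge KO)$ consists of the continuous $KO$-valued functions on $\Gamma_\Q$ \cite{Hop}. Hence the graded group of operations on $\K$ is $(\pi_*KO)[[\Gamma_\Q]]$. In particular,
\begin{equation}\label{ops}
[\K,\K]=\LQ,\qquad[\K,\Omega\K]=\eta\cdot\LQ/2,\qquad[\K,\Sigma^i\K]=0\quad(i=1,2,3).
\end{equation}
An element of $[\K,\K]$ is determined by its action on the groups $\pi_{4j}$, $j\geq1$. For a spectrum $Z$ we write $h^i(Z)$ for the $\LQ$-module $[Z,\Sigma^i\K]$.

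Fix the generator $\gamma=\sigma_3^d$ of $\Gamma$, and let $\mathfrak m=(2,\gamma-1)\subset\Lambda$. A \emph{module spectrum} will mean a spectrum with an automorphism $\gamma$, that is, a module over the spherical group ring of $\Z$. We call it \emph{complete} if it is $(2,\gamma-1)$-complete. Let $\LL$ be the completion of the free module spectrum, so that $\pi_0\LL=\Lambda$. Maps from $\LL$ to a complete $P$ correspond to elements of $\pi_0P$, and the $\pi_jP$ are derived complete $\Lambda$-modules.

For $P$ complete and bounded below, let $H_*(P)$ be the homology of the complex of $\Lambda$-modules $C_*(P)=(H\Z\wedge P)_\#$. Put $\bar H^*(P)=H^*(P_{h\Z};\F_2)$, where $P_{h\Z}$ denotes homotopy orbits. If $\pi_nP$ is the first nonzero homotopy group, then it equals $H_n(P)$. Moreover $\bar H^n(P)$ is dual to $\pi_nP/\mathfrak m$, which is nonzero by Nakayama's lemma. So both $H_*$ and $\bar H^*$ detect equivalences.

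For $A:\Lambda^a\to\Lambda^b$, let $\mathrm{Cone}(A)$ be the cofiber of the corresponding map $\Sigma\LL^a\to\Sigma\LL^b$.

\begin{lemma}\label{moore}
Let $C$ be complete and bounded below.
\begin{enumerate}
\item[(a)] If $\bar H^j(C)$ has finite dimension $b$ for $j=1$ and $a$ for $j=2$, and vanishes otherwise, then $C\simeq\mathrm{Cone}(A)$ for some $A:\Lambda^a\to\Lambda^b$.
\item[(b)] If $H_*(C)$ is concentrated in degree $1$ and has a free resolution $A:\Lambda^a\to\Lambda^b$, then $C\simeq\mathrm{Cone}(A)$.
\end{enumerate}
\end{lemma}

\pf In both cases $C$ is $0$-connected, and $b$ generators of $\pi_1C$ define a map $\Sigma\LL^b\to C$. In (a), its fiber has $\bar H^*$ of dimension $a$, concentrated in degree $1$. A minimal set of generators of $\pi_1$ then identifies this fiber with $\Sigma\LL^a$. In (b), the map extends to a homology isomorphism $\mathrm{Cone}(A)\to C$. \epf

\begin{lemma}\label{glue}
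Let $B\to P$ be a map of connective complete module spectra that is injective on $\pi_0$, and whose cofiber $C$ is as in Lemma \ref{moore}(b). Then
\[
0\to\pi_1B\to\pi_1P\to H_1(C)\to0
\]
is exact. If this extension is presented by $(e,A):\Lambda^a\to\pi_1B\oplus\Lambda^b$, then $P$ is equivalent under $B$ to the cofiber of $(e,A):\Sigma\LL^a\to B\vee\Sigma\LL^b$.
\end{lemma}

\pf The boundary map $\pi_1C\to\pi_0B$ vanishes by hypothesis. Since $C\simeq\mathrm{Cone}(A)$ with $A$ injective, we have $\pi_2C=\eta\,\pi_1C$. So the boundary map $\pi_2C\to\pi_1B$ vanishes too, which proves exactness. The presentation gives a map $B\vee\Sigma\LL^b\to P$ that is null on $\Sigma\LL^a$. After collapsing $B$, the induced map from the cofiber is a homology isomorphism $\mathrm{Cone}(A)\to C$. \epf

Let $\gamma$ act on $\K$ by its Adams operation, and let $\Phi_\ep(P)$ be the spectrum of $\gamma$-equivariant maps $P\to\K$. The module spectrum $\K$ is complete, because $\gamma-1$ is nilpotent on each $\pi_j(\K/2)$. Hence $\Phi_\ep$ is insensitive to completion, and $\Phi_\ep(\LL)=\K$. The induced ring map $\Lambda\to[\K,\K]$ is the inclusion, since it is local and sends $\gamma$ to $\gamma$. Therefore
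\begin{equation}\label{phicone}
\Phi_\ep(\mathrm{Cone}(A))\simeq\Omega\fib(A^*).
\end{equation}

We now attach module spectra to schemes. Put $R_\infty=\bigcup R_n$. For a quasi-compact separated $R$-scheme $Y$, let $\{U_\alpha\}$ be the pro-$2$ \'etale homotopy type of $Y_\infty=Y\otimes_RR_\infty$. Set
\[
P(Y)=\varprojlim_\alpha\,(\Sigma^\infty_+U_\alpha)_\#,
\]
with $\gamma$ acting by deck transformations. This is connective. It is complete, being the limit of the analogous spectra for the finite layers, on which $\gamma$ has $2$-power order. Its homology is Pontryagin dual to $H^*(Y_\infty;\Q_2/\Z_2)$. In particular $H_1(P(R))=\X$.

All the schemes $Y$ that we use have finite mod $2$ \'etale cohomology in each degree. By the Hochschild--Serre sequence, $R\mathrm{Hom}_\Lambda(C_*P(Y),N)$ then computes $H^*(Y;N)$ for every finite $\Lambda$-module $N$. In particular $\bar H^*(P(Y))=H^*(Y;\F_2)$, compatibly with Steenrod operations.

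Define Thom spectra by
\[
T_n(Y)=\Omega^{2n}\cof\bigl(P(\mathbb A^n_Y\setminus0)\to P(\mathbb A^n_Y)\bigr).
\]
By purity, $C_*T_n(Y)$ is the chain complex of $Y_\infty$ with coefficients in $\Z_2(n)$. Also $\bar H^*(T_n(Y))=H^*(Y;\F_2)\cdot U$ for the Thom class $U$.

Let $GW^{[n]}$ denote the shifted Grothendieck--Witt spectra of \cite{Sch}. They are $4$-periodic in $n$, with $GW^{[0]}={}_1\KQ$ and $GW^{[2]}={}_{-1}\KQ$ on regular rings. The following is proved in Appendix A.

\begin{proposition}\label{etale}
For $n\geq0$ there are equivalences
\[
L_{K(1)}GW^{[-n]}(Y)\simeq\Omega^{2n}\Phi_1(T_n(Y)),
\]
natural in the diagram formed by the rings $Y=R,R^h,F_i,\bar F$. Here $T_0=P$.
\end{proposition}

The twist $\Z_2(2)$ is a character of $\Gamma$, taking the value $u=3^{2d}$ on $\gamma$. Put $P_1=P$, and let $P_{-1}(Y)$ be $T_2(Y)$ with $\gamma$ replaced by $u^{-1}\gamma$. The same replacement turns $\Omega^4KO$ into $KSp$ with its Adams operation, as one sees on homotopy groups. So we have natural equivalences
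\begin{equation}\label{model}
{}_\ep\KQh(Y)\simeq\Phi_\ep(P_\ep(Y)),\qquad C_*P_{-1}(Y)\simeq C_*P_1(Y).
\end{equation}

\section{Proof of Theorem \ref{thm1}}

Let $B_\ep$ be the homotopy pushout of
\[
P_\ep(R^h)\longleftarrow\textstyle\bigvee^rP_\ep(\bar F)\longrightarrow\bigvee_iP_\ep(F_i),
\]
and let $C_\ep$ be the cofiber of $B_\ep\to P_\ep(R)$. By (\ref{model}), $\Phi_\ep(B_\ep)=\B$, and $\Phi_\ep(C_\ep)$ is the fiber of ${}_\ep\KQh(R)\to\B$.

Since $\mathfrak q$ is inert, $P_\ep(R^h)$ is the $2$-complete sphere $\mathbb S$ with trivial action. Thus $\mathcal J=\fib(\gamma-1:\K\to\K)$. Real places split completely in $F_\infty$, so $P(\bar F)=\LL$ and $P(F_i)=\LL\wedge\R P^\infty_+$, the smash product being completed. Consequently
\begin{equation}\label{B1}
B_1\simeq\mathbb S\vee\textstyle\bigvee^r\LL\wedge\R P^\infty.
\end{equation}

\begin{lemma}\label{dims}
The group $\bar H^j(C_1)$ has dimension $s-1+t_++r_2$ for $j=1$ and $s-1+t_+$ for $j=2$, and vanishes otherwise.
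\end{lemma}

\pf We use the standard description of $H^*(R;\F_2)$; see \cite{RW} or \cite{KRO}. Let $t$ be the $2$-rank of $\Pic(R)$. Then $H^1$ has dimension $r+r_2+s+t$, and $H^2$ has dimension $r+s-1+t$. Restriction to the real places, $H^j(R;\F_2)\to\F_2^r$, has a cokernel of dimension $t_+-t$ for $j=1$. It is onto for $j=2$ and bijective for $j\geq3$.

On the other hand, $\bar H^j(B_1)$ is $\F_2$ for $j=0$, $\F_2\oplus\F_2^r$ for $j=1$, and $\F_2^r$ for $j\geq2$. The quadratic character $\theta$ of $\Gamma$ is trivial at the real places and nontrivial at $\mathfrak q$. So $H^1(R;\F_2)\to\bar H^1(B_1)$ also has a cokernel of dimension $t_+-t$. The long exact sequence gives the result. \epf

By Lemma \ref{moore}(a), $C_1\simeq\mathrm{Cone}(A)$ with $a$ and $b$ as in Theorem \ref{thm1}(a). For $j\geq1$ consider the map
\begin{equation}\label{weight}
A^*:\mathrm{Hom}_\Lambda(\Lambda^b,\Z_2(2j))\longrightarrow\mathrm{Hom}_\Lambda(\Lambda^a,\Z_2(2j)).
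\end{equation}
Its cokernel is the second cohomology group of $C_1$ with coefficients in $\Z_2(2j)$. This lies in an exact sequence between the first cohomology group of $B_1$ and $H^2(R;\Z_2(2j))$. The former is finite by (\ref{B1}). The latter is finite by theorems of Tate and Soul\'e; see \cite{RW}. Hence \emph{(\ref{weight}) has finite cokernel for every $j\geq1$}. In particular, some $a\times a$ minor of $A$ is nonzero, and $A$ is injective.

It follows that $H_*(C_1)$ is concentrated in degree $1$. The map $H_0(B_1)\to H_0(P(R))$ is bijective, and $H_1(B_1)=(\Lambda/2)^r$ maps onto $I\subset\X$. Thus $H_1(C_1)=\Y$. This proves (a), the resolution being minimal because $b=\dim\Y/\mathfrak m\Y$.

By (\ref{model}), $C_{-1}$ has the same homology as $C_1$. So Lemma \ref{moore}(b) gives $C_\ep\simeq\mathrm{Cone}(A)$ for both signs and for any resolution $A$. Part (b) now follows from (\ref{phicone}).

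For (c) we need the following.

\begin{lemma}\label{QL}
For every $n$, the map $GW^{[n]}(R)_\#\to L_{K(1)}GW^{[n]}(R)$ is bijective on $\pi_i$ for $i\geq1$. On $\pi_0$ it is injective with torsion-free cokernel.
\end{lemma}

\pf By the Quillen--Lichtenbaum theorem, the fiber of $\mathcal K(R)/2\to L_{K(1)}\mathcal K(R)/2$ has no homotopy in degrees $\geq0$ \cite[Theorems 1.1, 1.2]{CM}. Homotopy fixed points preserve this property. By \cite[Theorem 2.2]{BKSO}, $GW^{[n]}(R)_\#$ is the homotopy fixed point spectrum of a $\Z/2$-action on $\mathcal K(R)_\#$. Let $D$ be the fiber of
\[
GW^{[n]}(R)_\#\longrightarrow(L_{K(1)}\mathcal K(R))^{h\Z/2}.
\]
Then $\pi_i(D/2)=0$ for $i\geq0$. As $D$ is $2$-complete, $\pi_iD=0$ for $i\geq0$, and $\pi_{-1}D$ is torsion-free. The target is $K(1)$-local and $D$ is bounded above, so the displayed map is the $K(1)$-localization. \epf

The groups ${}_\ep KQ_i(R)$ are finitely generated \cite[\S3]{BKO}, so completion commutes with the connective cover. By Lemma \ref{QL}, it only remains to compare ranks in degree $0$. The rank of ${}_\ep KQ_0(R)$ is $r+1$ for $\ep=1$ and $1$ for $\ep=-1$. The group $\pi_0\Omega\M$ is finite, and $\pi_0\mathcal J$ has rank $1$. The fiber of $\B\to\mathcal J$ is $KO^r$ for $\ep=1$ and $\Sigma^2KO^r$ for $\ep=-1$ \cite[\S4]{BKO}. Hence the rank of $\pi_0\,{}_\ep\KQh(R)$ is at most that of ${}_\ep KQ_0(R)$. This proves (c).

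The other three corners of (\ref{square}) are also the connective covers of their localizations, by \cite{Fr} in the case of $\F_q$. The right vertical map is onto on $\pi_0$. So (\ref{square}) is homotopy cartesian if and only if $\M$ is contractible. By (\ref{ops}), $h^0(\M)=\LQ\otimes_\Lambda\Y$, so this happens exactly when $\Y=0$. By (a), that means $r_2=0$, $s=1$ and $t_+=0$. This is the stated condition, by \cite[Proposition 2.1]{BKO}. \epf

\section{Splitting results}

In this section we prove Theorem \ref{thm2}. The map $B_\ep\to P_\ep(R)$ is bijective on $\pi_0$, so Lemma \ref{glue} applies to it. Our task is to identify the map $e$ of that lemma after applying $\Phi_\ep$.

\medskip\noindent\textit{First case: $\ep=1$.} Mapping the \'etale homotopy types to a point retracts both $B_1$ and $P(R)$ onto $\mathbb S$. This accounts for the summand $\mathcal J=\Phi_1(\mathbb S)$. Put $\widetilde B=B_1/\mathbb S$ and $\widetilde P=P(R)/\mathbb S$. Both are $0$-connected, so their first homotopy groups equal their first homology groups. Lemma \ref{glue}, applied to $\widetilde B\to\widetilde P$, gives the extension
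\[
0\to(\Lambda/2)^r\to\X\to\Y\to0.
\]
It also shows that $\widetilde P$ is the cofiber of $(e,A):\Sigma\LL^a\to\widetilde B\vee\Sigma\LL^b$. Any basis of $I$ may be used here, because $\mathrm{GL}_r(\Lambda)$ acts on $\widetilde B$ and maps onto $\mathrm{GL}_r(\Lambda/2)$.

By (\ref{B1}), $\Phi_1(\widetilde B)$ is a wedge of $r$ copies of the function spectrum $\mathrm{map}(\R P^\infty,KO)$. By the Atiyah--Segal completion theorem \cite{AS}, this is the free $2$-complete $KO$-module on $\xi-1$, where $\xi$ is the Hopf line bundle. The restriction of $\xi-1$ to $\R P^1$ is $\eta$. Hence $\Phi_1(e)=\eta e^*$, which proves (a).

\medskip\noindent\textit{Second case: $\ep=-1$ and $r>0$.} Here $\Phi_{-1}(e)$ is a map $\B\to\Omega\K^a$. It is null by the next lemma, which proves (b).

\begin{lemma}\label{sympl}
Let $\ep=-1$ and $r>0$. The homotopy type of $\B$ depends only on $r$ and $d$. Moreover $h^{-1}(\B)=0$ and $h^0(\B)=\LQ/(\gamma-1)$.
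\end{lemma}

\pf By \cite[\S4]{BKO}, the map ${}_{-1}\KQh(\R)\to{}_{-1}\KQh(\C)$ is the map $c$ in the Bott fiber sequence
\[
\Omega^2\K\longrightarrow KU\xrightarrow{\ c\ }\K\xrightarrow{\ \eta\ }\Omega\K.
\]
By (\ref{ops}), $h^{-1}(KU)=0$ and $h^0(KU)=\LQ\cdot c$. Every automorphism of $\K$ commutes with $\eta$, and so lifts to an automorphism of $KU$. We may therefore assume that each of the $r$ real places contributes the same map $c$. Thus $\B$ is the fiber of
\[
\K\vee KU^r\longrightarrow\K\vee\K^r,\qquad(x,(y_i))\longmapsto((\gamma-1)x,\,(x-cy_i)).
\]
This map is surjective on $h^{-1}$, because $r>0$. On $h^0$ it is injective with cokernel $\LQ/(\gamma-1)$. As $h^1(\K)=0$, the lemma follows. \epf

\noindent\textit{Third case: $\ep=-1$ and $r=0$.} Now $B_{-1}=\mathbb S$, and $\pi_1\mathbb S=\Z/2$ is generated by $\eta$. So $e=w\eta$ for some $w:\Lambda^a\to\Z/2$, and $\Phi_{-1}(e)=\eta w^*\beta$. It remains to show that $w$ represents the extension $\widetilde\X$.

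We have $C_*(C_\ep)\simeq\X[1]$. With (\ref{model}) and the proof of Lemma \ref{dims}, this gives identifications
\[
\mathrm{Ext}^1_\Lambda(\X,\F_2)=\bar H^2(C_\ep)=H^2(R;\F_2),
\]
which are the same for both signs. Let $\rho\in H^1(R;\F_2)$ be the class of $-1$. We show that both $w$ and $\widetilde\X$ correspond to $\rho^2$.

The class of $\widetilde\X$ is the Bockstein of $\chi\in\mathrm{Hom}_\Lambda(\X,\F_2)=\bar H^1(C_1)$. The image of $\chi$ in $H^1(R;\F_2)$ is $\rho$ or $\rho+\theta$. Since $\theta$ lifts to $\Z/4$, the Bockstein is $\rho^2$ in either case.

The cell structure of $P_{-1}(R)$ gives one on $T_2(R)$, with the same $w$ and the same matrix modulo $\mathfrak m$, because $u$ is odd. In $T_2(R)_{h\Z}$, the $2$-cells are attached to the bottom cell by $w\eta$. Since $Sq^2$ detects $\eta$, we get $Sq^2U=[w]\cdot U$. On the other hand, the Thom class $U$ is defined over $\Z[1/2]$, and $H^2(\Z[1/2];\F_2)$ injects into $H^2(\R;\F_2)$. Over $\R$ it is the Thom class of $\C^2$ with complex conjugation, which is the bundle $2\oplus2\xi$ over $\R P^\infty$. The second Stiefel--Whitney class of this bundle is $\rho^2$. So $Sq^2U=\rho^2U$ and $[w]=\rho^2$. This proves (c). \epf

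\section{Proof of Theorem \ref{thm3}}

Put $Z={}_\ep\KQh(R)$. Theorem \ref{thm2} exhibits $Z$ as the fiber of a map
\begin{equation}\label{common}
W\vee\Omega\K^b\longrightarrow\Omega\K^a,
\end{equation}
where $W$ is $\mathcal J\vee\K^r$, $\B$ or $\mathcal J$ in the three cases. The restriction of this map to $W$ is killed by $2$. By Lemma \ref{sympl}, the map depends only on $r$, $d$ and $\mathfrak P_\ep(R)$, up to equivalence. So (iv) implies (i), by Theorem \ref{thm1}(c). Clearly each of (i) and (iii) implies (ii).

\medskip\noindent\textit{(ii) implies (iv).} Bousfield's functor from spaces to $K(1)$-local spectra \cite{Bou} recovers $Z$ from the $2$-completion of $B{}_\ep O(R)^+$. It therefore suffices to recover the invariants from $Z$. By (\ref{ops}) and (\ref{common}),
\[
h^0(Z)=h^0(W),\qquad h^{-1}(Z)=\coker\bigl(\LQ^a\to h^{-1}(W)\oplus\LQ^b\bigr).
\]
Also $h^0(\mathcal J)=\LQ/(\gamma-1)$ is generated by $\beta$, and $h^{-1}(\mathcal J)=\LQ/(2,\gamma-1)$ is generated by $\eta\beta$.

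In all three cases, the $\LQ$-torsion submodule $\mathfrak t$ of $h^0(Z)$ is $\LQ/(\gamma-1)$. Its $\Z_2$-rank is $d$. For $\ep=1$, the number $r$ is the $\LQ$-rank of $h^0(Z)$. For $\ep=-1$ it is the rank of $\pi_2Z$, since (\ref{weight}) has finite cokernel. The formulas of Theorem \ref{thm2}, together with Lemma \ref{sympl}, now give
\[
\LQ\otimes_\Lambda\mathfrak P_\ep(R)\cong
\begin{cases}
\bigl(h^{-1}(Z)/\eta\mathfrak t\ \supset\ \eta h^0(Z)/\eta\mathfrak t\bigr)&\text{if }\ep=1,\\
\bigl(h^{-1}(Z)\ \supset\ \eta h^0(Z)\bigr)&\text{if }\ep=-1.
\end{cases}
\]
Over $\Lambda$, the left side is the direct sum of $d$ copies of $\mathfrak P_\ep(R)$. Our pairs are finitely generated modules over the ring of triangular $2\times2$ matrices over the complete local ring $\Lambda$. The Krull--Schmidt theorem holds for such modules, so $Z$ determines $\mathfrak P_\ep(R)$.

\medskip\noindent\textit{(i) implies (iii).} We use the double coset method of Wilkerson \cite{Wi}. Put $U_n=\pi_nZ\otimes\Q$.

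\begin{lemma}\label{endo}
For $n>0$, the endomorphisms of $Z$ that vanish on $U_j$ for all $0<j<n$ span $\mathrm{End}_{\Q_2}(U_n)$.
\end{lemma}

\pf By (\ref{common}) and the finiteness of the cokernel of (\ref{weight}), $U_n$ vanishes unless $n\equiv3$ or $n\equiv1-\ep\pmod4$. We first find a suspension $K'$ of $\K$, with rational homotopy in the degrees $\equiv n\pmod 4$, and maps $f:Z\to(K')^k$ and $g:(K')^l\to Z$. We require $f$ to be injective and $g$ surjective on $\pi_n\otimes\Q$.

If $n\equiv3$, then $U_n$ is the kernel of $A^*$ on $\pi_{n+1}\K^b\otimes\Q$. Take $K'=\Omega\K$ and let $f$ be the projection. Choose an $a\times a$ minor of $A$ that acts nontrivially on $\pi_{n+1}\K\otimes\Q$. Cramer's rule gives a $b\times(b-a)$ matrix $G$ over $\Lambda$ with $A^*G=0$, which has rank $b-a$ in this degree. Let $g$ be a lift of $G$.

If $n\equiv0$ and $\ep=1$, let $f$ be the projection to $\K^r$, and let $g$ be a lift of multiplication by $2$ on $\K^r$. If $n\equiv2$ and $\ep=-1$, let $f$ be the composite $Z\to KU^r\to\Sigma^2KO^r$ with realification. Let $g$ be the composite $\Sigma^2KO^r\to\B\to Z$ given by the fiber of $\B\to\mathcal J$ and the splitting.

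The eigenvalues of $\psi^3$ on the nonzero groups $\pi_jK'\otimes\Q$ are distinct. So some polynomial $\vartheta$ in $\psi^3$ vanishes rationally in degrees $0<j<n$ but not in degree $n$. The maps $g\circ\vartheta N\circ f$, with $N$ a matrix over $\Z_2$, have the required span. \epf

Let $Z_0$ be the $0$-connected cover of $Z$. By the arithmetic square, the $2$-local $0$-connected cover of ${}_\ep\KQ(R)$ is determined by $Z_0$ and the $\Q$-forms $V_n={}_\ep KQ_n(R)\otimes\Q$ of the spaces $U_n$. Under (i), the ring $R'$ gives further $\Q$-forms $V'_n\subset U_n$. It suffices to find an automorphism of $Z_0$ that carries $V_n$ onto $V_n'$ for all $n>0$.

Put $\varphi_0=1$, and suppose that $\varphi_{n-1}$ has this property in degrees $<n$. Consider the maps $1+2^nf$, with $f\in[Z_0,Z_0]$ vanishing on $U_j$ for $j<n$. By Lemma \ref{endo}, they induce a neighborhood of $1$ in $\mathrm{GL}(U_n)$. The elements of $\mathrm{GL}(U_n)$ that carry $\varphi_{n-1}V_n$ onto $V_n'$ are dense. So we can choose $f$ such that $\varphi_n=(1+2^nf)\varphi_{n-1}$ has the property in degrees $\leq n$.

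The group $[Z_0,Z_0]$ is profinite, as $Z_0$ is $2$-complete of finite type, and the $\varphi_n$ converge in it. The limit agrees with $\varphi_n$ on $U_n$. It is congruent to $1$ modulo $2$, and hence is an automorphism. \epf

\noindent\textbf{Proof of Corollary \ref{cor}.} For $\Z[1/2]$ we have $\Y=0$, so $\X=I=\Lambda/2$ and $H_2(P(\Z[1/2]))=0$. The Gysin sequence at $p$ then gives, for the module $\X$ of $\Z[1/2p]$, an exact sequence
\[
0\to\Lambda/(\sigma_p-p)\to\X\to\Lambda/2\to0.
\]
The first term is induced from the tame inertia group $\Z_2(1)$, on which Frobenius acts by $p$. The submodule $I$ splits this sequence. Hence $\Y=\Lambda/(\sigma_p-p)$, and Theorem \ref{thm2} gives, for both signs,
\[
{}_\ep\KQh(\Z[1/2p])\simeq\B\vee\Omega^2\cof(\psi^p-p:\K\to\K).
\]

On $\pi_{4j}\K\cong\Z_2$, the map $\psi^p-p$ is multiplication by $p^{2j}-p$, which is twice a unit. On the groups of order $2$ it vanishes. The only extension problem for the cofiber occurs two degrees above a generator $x$ with $\eta x\neq0$. There $x$ extends to a map from a mod $2$ Moore spectrum to the cofiber. This map is bijective in the degree in question, so the group is $\Z/4$. Thus the homotopy groups do not depend on $p$.

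The $\Z_2$-rank of $\Y$ is the index in $\Gamma_\Q$ of the closed subgroup generated by $\sigma_p$. This index is $2^{v-2}$, where $2^v$ exactly divides $p+1$. It is unbounded, and it equals $1$ for $p=3$ and $2$ for $p=7$. Now apply Theorem \ref{thm3}. \epf

\begin{remark}
The argument for (ii) $\Rightarrow$ (iv) also shows that the orthogonal fiber sequence of Theorem \ref{thm1} splits only if $I$ is a direct summand of $\X$. In that case $H^1(R;\F_2)\to\F_2^r$ is onto, so that $t_+=t$. This fails for the $2$-integers of $\Q(\sqrt7)$. So the splitting in Theorem \ref{thm2}(b) has no orthogonal analogue in general.
\end{remark}

\section{Proof of Theorem \ref{thm4}}

In this section $\K=KO$. By the Bott triangle of \cite{Sch}, ${}_1\mathcal V\simeq\Omega GW^{[1]}\simeq\Omega GW^{[-3]}$. Write $\widehat{\mathcal V}$ for its $K(1)$-localization. By Lemma \ref{QL}, ${}_1\mathcal V(R)^c_\#$ is the connective cover of $\widehat{\mathcal V}(R)$. So we must decide when $\widehat{\mathcal V}(R)\simeq\Omega^{8j}\widehat{\mathcal V}(R)$.

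Let $\tau$ be the automorphism of $\LQ$ with $\tau(\sigma_k)=k^4\sigma_k$. Under Bott periodicity, $\Omega^8$ acts on operations by $\tau$. Let $s_\infty$ be the number of primes of $F_\infty$ above $S$.

\begin{lemma}
There is a matrix $M$ over $\LQ$ with $\widehat{\mathcal V}(R)\simeq\fib(M:\K^k\to\K^a)$, such that $N=\coker(M:\LQ^k\to\LQ^a)$ satisfies
\[
\dim_{\Q_2}N[1/2]=d(\lambda+s_\infty-1).
\]
If $s=1$ and $\Pic(R)$ has odd order, then $2N=0$.
\end{lemma}

\pf Let $C$ be the cofiber of $\bigvee_iT_3(F_i)\to T_3(R)$. Then $\bar H^*(C)$ is the mod $2$ cohomology of $R$ relative to the real places. As $r>0$, it lies in degrees $1$ and $2$. So $C\simeq\mathrm{Cone}(A_3)$ for some matrix $A_3$.

We have $\widehat{\mathcal V}=\Omega^7\Phi_1T_3$ by Proposition \ref{etale}, and $\widehat{\mathcal V}(\R)\simeq\K$ by \cite[Appendix B]{BKO}. Hence $\widehat{\mathcal V}(R)$ is the fiber of a map $\partial:\K^r\to\cof(M_0)$, where $M_0=\tau A_3^*$. By (\ref{ops}), $[\K,\cof(M_0)]=\coker M_0$. So $\partial$ lifts to a matrix $M_1:\K^r\to\K^a$, and we take $M=(M_1,M_0)$.

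The homology of $T_3(F_i)$ is killed by $2$, so each of its homotopy groups has finite exponent. Since $C$ has finitely many cells, the map $C\to\Sigma\bigvee_iT_3(F_i)$ has finite order, and therefore so has $\partial$. Thus $N$ is the quotient of $\coker M_0$ by a submodule of finite exponent.

By Shapiro's lemma, the cokernel of $A_3^*$ over $\Lambda$ is the inverse limit of the second cohomology groups of the rings $R_n$, relative to their real places, with coefficients in $\Z_2(-3)$. Since $\Z_2(4)$ is a character of $\Gamma$, we may use $\Z_2(1)$ instead without changing the underlying $\Z_2$-module. Call the resulting $\Lambda$-module $H$. Then $\coker M_0\cong H^d$ as a $\Z_2$-module, and there is an exact sequence
\[
(\Lambda/2)^r\to H\to\varprojlim H^2(R_n;\Z_2(1))\to0.
\]
By Kummer theory, $H^2(R_n;\Z_2(1))$ is an extension of the Tate module of $\mathrm{Br}(R_n)$ by $\Pic(R_n)\otimes\Z_2$. The limit of the Tate modules is $\ker(\Z_2^{s_\infty}\to\Z_2)$. This gives the dimension formula.

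If $s=1$ and $\Pic(R)$ has odd order, then $H^2(R;\Z_2(1))=0$. The module $H/(\gamma-1)H$ is the relative second cohomology group of $R$, so it is then generated by the image of $(\Lambda/2)^r$. By Nakayama's lemma the same holds for $H$, and $2N=0$. \epf

We have $\Omega^{8j}\widehat{\mathcal V}(R)\simeq\fib(\tau^jM)$. Since $N$ is a torsion $\LQ$-module, the transpose of $M$ is injective. Its cokernel is $h^0(\fib M)$, so
\[
N\cong\mathrm{Ext}^1_{\LQ}(h^0(\fib M),\LQ).
\]
An equivalence $\fib(M)\simeq\fib(\tau^jM)$ therefore gives $N\cong\coker(\tau^jM)$. The finite set of eigenvalues of $\sigma_3$ on $N[1/2]$ is then stable under multiplication by $3^{4j}$. The eigenvalues are nonzero, so the set is empty. Thus $\lambda=0$ and $s_\infty=1$.

For the converse we use an argument of Maranda's type. If $\lambda=0$ and $s_\infty=1$, then $2^nN=0$ for some $n$, so there is a matrix $M'$ with $MM'=2^n$. Choose $j\geq1$ with $3^{4j}\equiv1\pmod{2^{n+1}}$. Then $\tau^j$ is the identity modulo $2^{n+1}$, and for some matrix $D$ we have
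\[
\tau^jM=M+2^{n+1}D=M(1+2M'D).
\]
The last factor is invertible, so $\fib(\tau^jM)\simeq\fib(M)$. If $n=1$, we may take $j=1$. \epf

\appendix
\section{\'Etale background}

We prove Proposition \ref{etale}, using the model of Dwyer and Friedlander for $\Z[1/2]$ \cite{DF}. Let $k(Y)$ be the connective cover of $GW^{[0]}(Y)$, and let $\E$ be the associated $2$-complete \'etale hypersheaf. We need two known facts.

\emph{Rigidity.} For a strictly henselian local $\Z[1/2]$-algebra $A$ we have $k(A)_\#\simeq ko_\#$, and every homomorphism between two such algebras induces an equivalence of these spectra. For $\C$ this is due to Karoubi \cite{Ka}. The general case follows from the rigidity of $K$-theory and of Witt groups, as in \cite[\S3]{BKSO}. So the homotopy sheaves of $\E/2^\nu$ are finite, locally constant, and pulled back from $\Z[1/2]$. Their monodromy groups are $2$-groups, because automorphisms of $ko_\#$ preserve the universal coefficient filtration, whose quotients are cyclic.

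\emph{Descent.} Let $Y$ be a noetherian $\Z[1/2]$-scheme of finite dimension, with an ample family of line bundles and with residue fields of bounded virtual $2$-cohomological dimension. Then the fiber of $k(Y)_\#\to\E(Y)$ is bounded above \cite[Theorem 2.7]{BKSO}.

The sheaf $\E$ is the limit of the truncations $\tau_{\leq m}(\E/2^\nu)$ \cite[\S2]{CM}. We use this limit to define sections over the infinite covers below. Each truncation is a finite extension of shifts of the constant sheaf $\F_2$.

\medskip\noindent\textbf{Step 1.} Let $O$ be the ring of $2$-integers of $\Q_\infty$. We trivialize $\E$ over $O$, equivariantly for $\sigma_3$. Choose an embedding $\Z_3\to\C$. The square of rings
\[
\begin{array}{ccc}\Z[1/2]&\to&\R\\ \downarrow&&\downarrow\\ \Z_3&\to&\C\end{array}
\]
becomes homotopy cartesian on applying $R\Gamma(-;\F_2)$. Indeed, $H^1(\Z[1/2];\F_2)$ has basis $-1,2$ and maps bijectively to $H^1(\F_3;\F_2)\oplus H^1(\R;\F_2)$, while in higher degrees restriction to $\R$ is bijective. By d\'evissage, the same holds for the direct images of the truncations of $\E$ from the finite layers of $O$. Passing to the limit gives an equivariant equivalence
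\[
\E(O)\simeq\E(O\otimes\Z_3)\times_{\E(O\otimes\C)}\E(O\otimes\R).
\]

The map $k(\R)_\#\to k(\C)_\#$ is the sum map $ko_\#\vee ko_\#\to ko_\#$ \cite[Appendix B]{BKO}. A section of it trivializes $\E$ on $\mathrm{Spec}\,\R$. The schemes defined by $O\otimes\R$ and $O\otimes\C$ are the products of $\mathrm{Spec}\,\R$ and $\mathrm{Spec}\,\C$ with the profinite set $\Gamma_\Q$. So $\E(O\otimes\R)\to\E(O\otimes\C)$ has an equivariant section. Putting $E=\E(O\otimes\Z_3)$, we obtain an equivariant section $E\to\E(O)$ of the restriction map.

The ring $O\otimes\Z_3$ is henselian, and its residue field is the $\Z_2$-extension of $\F_3$. Hence $E$ is equivalent to the stalk $ko_\#$. The forgetful map embeds $\pi_{4j}E$ in $\pi_{4j}\mathcal K(\bar\F_3)_\#=\Z_2(2j)$. So $\sigma_3$ acts on $L_{K(1)}E=KO$ as $\psi^3$. The map from the constant sheaf $E$ to $\E$ over $O$ is an equivalence on one stalk. As $\mathrm{Spec}\,O$ is connected, it is an equivalence.

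\medskip\noindent\textbf{Step 2.} Let $Y$ be an $R$-scheme to which descent applies, with finite mod $2$ cohomology in each degree. Step 1 gives natural maps
\[
\E(Y)\longrightarrow\E(Y_\infty)^{h\Z}\simeq R\Gamma(Y_\infty;E)^{h\Z}\longrightarrow\mathrm{map}(P(Y),E)^{h\Z}.
\]
To see that both are equivalences, we may replace the coefficients by $\F_2$. The first is then an equivalence by the Hochschild--Serre sequence, since $\Z$ and $\Z_2$ have the same cohomology on discrete $2$-torsion modules. Before taking fixed points, the second induces on homotopy groups the map from $H^j(Y_\infty;\F_2)$ to its double dual. The kernel and cokernel of $\gamma-1$ on this space are finite, so double duality does not change them.

Since $P(Y)$ is connective, the map $\mathrm{map}(P(Y),E)^{h\Z}\to\Phi_1(P(Y))$ has bounded above fiber. Its target is $K(1)$-local. Together with descent, this gives a natural equivalence
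\[
L_{K(1)}GW^{[0]}(Y)\simeq\Phi_1(P(Y)).
\]

Finally, for regular $Y$ the spectrum $GW^{[-n]}(Y)$ is naturally the fiber of $GW^{[0]}(\mathbb A^n_Y)\to GW^{[0]}(\mathbb A^n_Y\setminus0)$; see \cite{Hor} and \cite[\S9]{Sch}. Applying the last equivalence to these two schemes proves the proposition. \epf

\end{document}
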